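\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}
\newcommand{\pa}{\partial}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\End{End}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\re{Re}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Poisson metrics by direct minimization]{Poisson metrics over noncompact manifolds by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhang proved that, over a class of noncompact Riemannian manifolds, an analytically stable flat bundle carries a unique normalized Poisson metric comparable to the background metric, and they gave a converse. We give a short proof of their theorem. The energy is minimized under a pointwise bound, and one variation, along the resolvent of the minimizer, yields all the a priori estimates. The proof needs no heat flow, boundary regularity or Bochner formula, and it dispenses with one of the two hypotheses on the base manifold.
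\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Throughout, $(M,g)$ is a connected Riemannian manifold without boundary, and $E$ is a real or complex vector bundle of rank $r$ over $M$ with a connection $D$. A metric $H$ on $E$ determines an $H$-preserving connection $D_H$ and an $H$-self-adjoint form $\psi_H\in\Omega^1(\End(E))$ with $D=D_H+\psi_H$. Put
\begin{equation}
\Phi_H=D_H^\ast\psi_H.
\end{equation}
The metric is \emph{harmonic} if $\Phi_H=0$, and \emph{Poisson} if $\Phi_H$ is a function times $\id_E$. The connection is \emph{irreducible} if every $D$-parallel endomorphism of $E$ is a scalar. The subject begins with the following result.

\begin{theorem}[Donaldson \cite{Do1987}, Corlette \cite{Co1988}]
Over a compact manifold, the flat bundles that carry a harmonic metric are exactly the semi-simple ones.
\end{theorem}

Over a noncompact base, one prescribes the behavior at infinity by a background metric $K$, possibly of infinite energy, and the obstruction becomes a stability condition depending on $K$. Simpson \cite{Si1988,Si1990} developed this point of view for Higgs bundles and for flat bundles on punctured curves, and Mochizuki \cite{Mo2020} allowed K\"ahler manifolds of infinite volume. Poisson metrics were introduced by Collins-Jacob-Yau \cite{CJY2019} on punctured curves. Wu-Zhang \cite{WZ2021} then treated Riemannian manifolds of any dimension. Later work deals with non-flat connections over compact manifolds \cite{PSZ2023,WZ2023} and with projectively flat bundles over noncompact Gauduchon manifolds \cite{GSZ2025}.

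\subsection{Main results}
We prove the following form of the main theorem of \cite{WZ2021}. Assumption \ref{assump} and analytic stability are recalled in Section 2. We define $h=K^{-1}H$ by $H(\cdot,\cdot)=K(h\,\cdot,\cdot)$.

\begin{theorem}\label{main}
Suppose that $(M,g)$ satisfies Assumption \ref{assump} with weight $\phi$, and let $K$ be a metric on $(E,D)$ with $|\Phi_K|\leq C\phi$ for some constant $C$.
\begin{enumerate}
\item If $D$ is flat and $K$-analytically stable, there is a Poisson metric $H$ for which $h=K^{-1}H$ satisfies $\det h=1$, $|h|\in L^\infty$ and $|Dh|\in L^2$. It is the only Poisson metric with $\det h=1$ and $|h|\in L^\infty$.
\item If $D$ is irreducible, flat or not, and has a Poisson metric with $\det h=1$ and $|h|\in L^\infty$, then $D$ is $K$-analytically stable.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.3]{WZ2021}. There $M$ is also required either to be complete of finite volume or to have an exhaustion function with integrable Laplacian, and $|Dh|\in L^2$ is assumed in (2).

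The existence proof in \cite{WZ2021} has three stages. A heat flow solves the Dirichlet problem on compact domains. An integral identity for $\log h$, combined with Simpson's blow-up analysis \cite{Si1988}, bounds the solutions. A Bochner formula then gives the gradient estimates needed to pass to the limit. The arguments of \cite{PSZ2023,GSZ2025} also rest on a heat flow and an identity for $\log h$.

Here we minimize the energy among Sobolev metrics with $\det h=1$ and $h\leq j$ that agree with $K$ outside a compact domain. A minimizer exists by weak compactness, and its regularity is never needed. Varying it along the trace-free part of the resolvent
\begin{equation}
p=t(t+h)^{-1},\qquad t>0,
\end{equation}
respects all the constraints. The resulting inequality already has the form of the Chern-Weil formula for a sub-bundle, and it is preserved under limits. Stability therefore keeps the minimizers bounded as $j\to\infty$, so the constraint $h\leq j$ becomes inactive. The Euler-Lagrange equation in weak form is linear in the first derivatives, so weak convergence suffices to pass to the limit. Beyond basic Sobolev and scalar elliptic theory, we quote only the two linear regularity results stated before Proposition \ref{regularity}.

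Several ingredients come from earlier work. Minimizing under a pointwise constraint that is later shown to be inactive is the method of Hildebrandt-Kaul-Widman \cite{HKW1977} for harmonic maps. The exhaustion follows \cite{Mo2020,WZ2021}. Dividing $h$ by its supremum and studying the kernel of the limit is due to Uhlenbeck-Yau \cite{UY1986}, who use fractional powers where we use the resolvent. Smoothness of weakly invariant sub-bundles was observed by Loftin \cite{Lo2009}, and our Lemma \ref{projection} follows \cite[Section 2]{PSZ2023}. Obtaining continuity from the weak Harnack inequality is an idea of Caffarelli \cite{Ca1982}. For uniqueness and the converse we keep the plan of \cite{WZ2021}, which is to compare the degrees defined by two metrics (see also \cite{WZ2024}). We base the comparison on a property of parabolic manifolds that requires no bound on derivatives.

\subsection{Organization}
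Section 2 contains the assumption on $M$, two basic identities and the definition of stability. In Section 3 we construct the Poisson metric and prove the converse. Uniqueness is proved in Section 4.

\section{Preliminaries}
\subsection{The assumption on the base space}
Integrals are taken with respect to the Riemannian measure, and over $M$ unless a domain is shown. Suprema and infima of measurable functions are essential ones, and $\Delta=-d^\ast d$. The following is Assumption 2.1 of \cite{WZ2021}, which originates in \cite{Mo2020}.

\begin{assumption}\label{assump}
There is an integrable function $\phi\geq0$ such that the following hold for every bounded function $f\geq0$, with $\Delta f$ understood as a distribution.
\begin{enumerate}
\item[(a)] If $\Delta f\geq-B\phi$ for a constant $B>0$, then $\sup f\leq C(B)(1+\int f\phi)$.
\item[(b)] If $\Delta f\geq0$, then $\Delta f=0$.
\end{enumerate}
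\end{assumption}

Fix an exhaustion $M_1\subset M_2\subset\cdots$ of $M$ by relatively compact open sets with smooth boundary, taking $M_j=M$ if $M$ is compact. Condition (b) says that $M$ is parabolic (see \cite{Gr1999}). It gives the following version of the divergence theorem.

\begin{lemma}\label{stokes}
Let $u$ be smooth and bounded. If the positive or the negative part of $\Delta u$ is integrable, then $\int\Delta u=0$.
\end{lemma}
\begin{proof}
We may assume that $M$ is noncompact. Choose a smooth integrable function $w>0$, and solve $\Delta v_j=wv_j$ in $M_j$ with $v_j=1$ on $\pa M_j$. By the maximum principle, $0\leq v_{j+1}\leq v_j\leq1$ on $M_j$. The limit $v$ satisfies $\Delta v=wv\geq0$, so $v=0$ a.e.\ by (b). The outward derivative $\pa_\nu v_j$ is nonnegative, and its integral over $\pa M_j$ is $\int_{M_j}wv_j$. Green's formula gives
\[
\Big|\int_{M_j}(1-v_j)\Delta u\Big|
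=\Big|\int_{\pa M_j}u\,\pa_\nu v_j-\int_{M_j}uwv_j\Big|
\leq2\sup|u|\int_{M_j}wv_j\longrightarrow0.
\]
Now apply monotone convergence to the two parts of $\Delta u$.
\end{proof}

\subsection{Some basic calculations}
Adjoints and Hilbert-Schmidt norms refer to $K$ unless another metric is indicated, and we write $1$ for $\id_E$. For $\End(E)$-valued $1$-forms put $a\cdot b=\sum_ia(e_i)b(e_i)$, where $\{e_i\}$ is an orthonormal frame of $TM$. Thus $|a|^2=\tr(a^\ast\cdot a)$.

The form $\psi_H$ is characterized by
\begin{equation}\label{psi}
2H(\psi_HX,Y)=H(DX,Y)+H(X,DY)-d\big(H(X,Y)\big).
\end{equation}
Let $\delta_K=D_K-\psi_K$. Then $d(K(X,Y))=K(\delta_KX,Y)+K(X,DY)$, and $\delta_Ka=(Da)^\ast$ for every self-adjoint endomorphism $a$. Substituting $H=K(h\,\cdot,\cdot)$ in \eqref{psi} gives our first identity,
\begin{equation}\label{change}
\psi_H=\psi_K-\tfrac12h^{-1}\delta_Kh.
\end{equation}
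For any endomorphism $\zeta$ we have $D\zeta=D_H\zeta+[\psi_H,\zeta]$ and $\tr(\psi_H\cdot[\psi_H,\zeta])=0$. The Leibniz rule therefore gives the second identity,
\begin{equation}\label{parts}
d^\ast\tr(\psi_H\zeta)=\tr(\Phi_H\zeta)-\tr(\psi_H\cdot D\zeta).
\end{equation}
In particular $\tr\Phi_H=d^\ast\tr\psi_H$, and the trace of \eqref{change} yields
\begin{equation}\label{trace}
\tr\Phi_H-\tr\Phi_K=\tfrac12\Delta\log\det h.
\end{equation}

Let $\mathcal A$ be the algebra of bounded $W^{1,2}_{\loc}$ sections of $\End(E)$. The product and chain rules hold in $\mathcal A$. We use the following two standard facts freely.
\begin{itemize}
\item (Rellich) If $a_i\in\mathcal A$ are uniformly bounded and $Da_i$ is bounded in $L^2$, then along a subsequence $a_i\to a\in\mathcal A$ a.e.\ and $Da_i\rightharpoonup Da$ weakly in $L^2$.
\item The product of a uniformly bounded, a.e.\ convergent sequence and a weakly convergent sequence in $L^2$ converges weakly to the product of the limits.
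\end{itemize}
A \emph{weak metric} is $H=K(h\,\cdot,\cdot)$ with $h=h^\ast>0$ and $h,h^{-1}\in\mathcal A$. Formulas \eqref{psi} and \eqref{change} then define an $H$-self-adjoint form $\psi_H\in L^2_{\loc}$, and
\begin{equation}\label{density}
|\psi_H|_H^2=\tr(\psi_H\cdot\psi_H)=|h^{1/2}\psi_Hh^{-1/2}|^2.
\end{equation}
Metrics not called weak are smooth.

\subsection{Stability of vector bundles}
\begin{lemma}\label{projection}
Let $\pi\in\mathcal A$ satisfy $\pi=\pi^\ast=\pi^2$. Then $(1-\pi)D\pi=0$ if and only if $\pi$ agrees a.e.\ with the orthogonal projection onto a smooth $D$-invariant sub-bundle $S$. In that case the restricted metric $K_S$ satisfies
\begin{equation}\label{CW}
\tr\Phi_{K_S}=\tr(\Phi_K\pi)+\tfrac12|D\pi|^2.
\end{equation}
\end{lemma}
\begin{proof}
Differentiating $\pi^2=\pi$ gives $(1-\pi)D\pi=(D\pi)\pi$, and $(D\pi)X=(1-\pi)DX$ whenever $\pi X=X$. This proves the equivalence for smooth $\pi$.

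In general, put $\beta=\pi\psi_K(1-\pi)$. The equation $(1-\pi)D\pi=0$ reads $(1-\pi)D_K\pi=-\beta^\ast$. Adding its adjoint, we get
\[
D_K\pi=(1-\pi)D_K\pi+(D_K\pi)(1-\pi)=-\beta^\ast-\beta.
\]
So in a local frame the first derivatives of $\pi$ are polynomials in its entries, with smooth coefficients. Hence $\pi$ is locally Lipschitz, and smooth by induction. Its rank is constant because $M$ is connected.

Finally $D\pi=D_K\pi+[\psi_K,\pi]=-2\beta$, so $\tr(\psi_K\cdot D\pi)=-2|\beta|^2=-\frac12|D\pi|^2$. By \eqref{psi}, $\tr\psi_{K_S}=\tr(\psi_K\pi)$. Thus \eqref{CW} is \eqref{parts} with $H=K$ and $\zeta=\pi$.
\end{proof}

\begin{defn}
Suppose $|\Phi_K|\in L^1$. The degree of a $D$-invariant sub-bundle $S$ is
\[
\deg(S,K)=-\int\tr\Phi_{K_S},
\]
which lies in $[-\infty,\infty)$ by \eqref{CW}. The connection $D$ is $K$-analytically stable if $\deg(S,K)/\rank(S)<\deg(E,K)/r$ for all such $S$ with $0<\rank(S)<r$.
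\end{defn}

We now remove the trace from the problem. Replace $D$ by $D-\alpha$, where $\alpha=\frac1r\tr\psi_K$ is a real $1$-form. This changes neither the invariant sub-bundles nor the induced connection on $\End(E)$. It subtracts the integrable scalar $d^\ast\alpha=\frac1r\tr\Phi_K$ from every $\Phi_H$ and every $\Phi_{K_S}$. Hence it preserves the Poisson condition and stability, and it replaces $\Phi_K$ by its trace-free part. It also preserves flatness, since $\alpha=-\frac1{2r}d\log\det K$ in a parallel frame. In proving Theorem \ref{main} we may therefore assume from now on that
\begin{equation}\label{normal}
\tr\psi_K=0.
\end{equation}
Then $\tr\Phi_K=0$, and stability means that $\deg(S,K)<0$ whenever $0<\rank(S)<r$. If $\det h=1$, then $h^{-1}\delta_Kh$ and $\psi_H$ are trace-free, and $H$ is Poisson exactly when it is harmonic.

\section{Analytic stability and existence of Poisson metrics}
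For the rest of the paper, $M$ and $K$ are as in Theorem \ref{main}. For $j\geq1$ let
\[
\mathcal H_j=\{h\in\mathcal A:\ h=h^\ast,\ 0<h\leq j,\ \det h=1,\ h=1\text{ outside }M_j\},
\]
all conditions holding a.e., and let $\mathcal E_j(h)=\int_{M_j}|\psi_H|_H^2$.

\begin{proposition}\label{minimizer}
The functional $\mathcal E_j$ has a minimizer $h_j=K^{-1}H_j$ in $\mathcal H_j$. If $\zeta\in\mathcal A$ is trace-free, vanishes outside $M_j$, and satisfies $e^{\tau\zeta^\ast}h_je^{\tau\zeta}\leq j$ for all small $\tau>0$, then
\begin{equation}\label{variation}
\re\int\tr(\psi_{H_j}\cdot D\zeta)\leq0.
\end{equation}
\end{proposition}
\begin{proof}
The set $\mathcal H_j$ contains $1$, and its elements satisfy $j^{1-r}\leq h\leq j$. By \eqref{change} and \eqref{density}, $\|Dh\|_{L^2}$ is bounded along a minimizing sequence. A subsequence converges a.e.\ to some $h_j\in\mathcal H_j$, and $h^{1/2}\psi_Hh^{-1/2}$ converges weakly in $L^2(M_j)$ to the corresponding form for $h_j$. So $h_j$ is a minimizer.

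Write $H=H_j$, $\gamma=e^{\tau\zeta}$ and $H_\tau=H(\gamma\,\cdot,\gamma\,\cdot)$. Then $K^{-1}H_\tau=\gamma^\ast h_j\gamma$ lies in $\mathcal H_j$ for small $\tau>0$. By \eqref{psi}, $\gamma\psi_{H_\tau}\gamma^{-1}$ equals $\psi_H$ minus the $H$-self-adjoint part of $(D\gamma)\gamma^{-1}$. Since $(D\gamma)\gamma^{-1}=\tau D\zeta+O(\tau^2)$ in $L^2$,
\[
0\leq\mathcal E_j(\gamma^\ast h_j\gamma)-\mathcal E_j(h_j)=-2\tau\re\int\tr(\psi_H\cdot D\zeta)+O(\tau^2).\qedhere
\]
\end{proof}

Let $\mathcal P$ be the set of self-adjoint $p\in\mathcal A$ with $0\leq p\leq1$ for which some $\End(E)$-valued $1$-form $b\in L^2$ satisfies
\begin{equation}\label{P}
Dp=p^{1/2}\,b\,(1-p)^{1/2},\qquad\int\big(|b|^2+2\tr(\Phi_Kp)\big)\leq0.
\end{equation}
For such $p$ we have $|Dp|\leq|b|$, and hence
\begin{equation}\label{L2}
\|Dp\|_{L^2}^2\leq\|b\|_{L^2}^2\leq2\sqrt r\,\|\Phi_K\|_{L^1}.
\end{equation}

\begin{lemma}\label{compact}
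Every sequence in $\mathcal P$ has a subsequence converging a.e.\ to an element of $\mathcal P$. If $D$ is $K$-analytically stable, then $\mathcal P$ contains no projection other than $0$ and $1$.
\end{lemma}
\begin{proof}
By \eqref{L2}, along a subsequence $p_i\to p$ a.e., while $Dp_i\rightharpoonup Dp$ and $b_i\rightharpoonup b$ in $L^2$. The equation in \eqref{P} passes to the limit. So does the inequality, by weak lower semicontinuity of the norm and dominated convergence.

If $\pi\in\mathcal P$ is a projection, then $D\pi=\pi b(1-\pi)$, so $(1-\pi)D\pi=0$. By Lemma \ref{projection} its image $S$ is a smooth invariant sub-bundle, and \eqref{CW} and \eqref{P} give $\deg(S,K)\geq0$. Stability forces $S=0$ or $S=E$.
\end{proof}

The next proposition is the main computation of the paper.

\begin{proposition}\label{key}
For every $j$ and every $t>0$, the resolvent $p=t(t+h_j)^{-1}$ belongs to $\mathcal P$, and the function $u=\log\det(1+h_j/t)$ satisfies $\Delta u\geq-2\sqrt r\,C\phi$ as a distribution.
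\end{proposition}
\begin{proof}
Write $h=h_j$. Let $\eta\geq0$ be any smooth function on $M$, and put $\zeta=\eta(p-\frac1r\tr p)$. This is trace-free, and it vanishes outside $M_j$ because $p$ is a scalar there.

We first check the constraint. With $f(\lambda)=t/(t+\lambda)$, the eigenvalues of $e^{\tau\zeta}he^{\tau\zeta}$ at a point of $M_j$ are
\[
\lambda\exp\big(2\tau\eta(f(\lambda)-\tfrac1r\tr p)\big),
\]
where $\lambda$ runs over the eigenvalues of $h$. Since $|\lambda f'(\lambda)|\leq\frac14$, this expression increases with $\lambda$ as long as $\tau\sup_{M_j}\eta\leq1$. At the largest eigenvalue the exponent is nonpositive, because $f$ is decreasing. Hence $e^{\tau\zeta}he^{\tau\zeta}\leq j$, and \eqref{variation} applies.

By \eqref{change}, and \eqref{parts} for the smooth metric $K$,
\[
2\int\tr(\psi_{H_j}\cdot D\zeta)=\int\big(2\tr(\Phi_K\zeta)-\tr(h^{-1}\delta_Kh\cdot D\zeta)\big).
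\]
On the right we may replace $\zeta$ by $\eta p$, since $\Phi_K$ and $h^{-1}\delta_Kh$ are trace-free. From $h=t(p^{-1}-1)$ we get
\[
-h^{-1}\delta_Kh=(1-p)^{-1}(\delta_Kp)\,p^{-1}.
\]
Set $b=p^{-1/2}(Dp)(1-p)^{-1/2}\in L^2$. As $\delta_Kp=(Dp)^\ast$ and $\det(1-p)=\det(hp/t)=t^{-r}e^{-u}$, it follows that
\[
-\tr(h^{-1}\delta_Kh\cdot Dp)=|b|^2,\qquad
-\tr\big(h^{-1}(\delta_Kh)p\big)=-d\log\det(1-p)=du.
\]
Therefore \eqref{variation} becomes
\begin{equation}\label{keyineq}
\int\eta\big(|b|^2+2\tr(\Phi_Kp)\big)+\int\langle du,d\eta\rangle\leq0.
\end{equation}
Taking $\eta=1$ shows that $p\in\mathcal P$. Taking $\eta$ with compact support shows that $\Delta u\geq2\tr(\Phi_Kp)\geq-2\sqrt r\,C\phi$.
\end{proof}

\begin{proposition}\label{weak}
If $D$ is $K$-analytically stable, there is a weak metric $H$ with $\det h=1$ and $|Dh|\in L^2$ such that
\begin{equation}\label{weakeq}
\int\tr(\psi_H\cdot D\zeta)=0\qquad\text{for all }\zeta\in C_c^\infty(\End(E)).
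\end{equation}
\end{proposition}
\begin{proof}
Let $m_j\geq1$ be the supremum over $M$ of the largest eigenvalue of $h_j$, and put $k_j=h_j/m_j$. Proposition \ref{key} with $t=\epsilon m_j$ gives
\[
\epsilon(\epsilon+k_j)^{-1}\in\mathcal P\qquad\text{for all }\epsilon>0.
\]
Since $0<k_j\leq1$, we have $|Dk_j|\leq4|D((1+k_j)^{-1})|$, so $Dk_j$ is bounded in $L^2$ by \eqref{L2}. Pass to a subsequence along which $k_j\to k$ a.e.\ and $Dk_j\rightharpoonup Dk$ in $L^2$. By Lemma \ref{compact}, $\epsilon(\epsilon+k)^{-1}\in\mathcal P$ for each $\epsilon$. As $\epsilon\to0$, these sections converge a.e.\ to the orthogonal projection onto $\ker k$. That projection thus lies in $\mathcal P$ and equals $1$ or $0$. In other words, either $k=0$ a.e.\ or $\det k>0$ a.e.

Assumption \ref{assump}(a) and Proposition \ref{key} provide a constant $C_1$, independent of $j$ and $\epsilon$, such that
\[
\log(1+1/\epsilon)\leq\sup\log\det(1+k_j/\epsilon)\leq C_1\Big(1+\int\phi\log\det(1+k_j/\epsilon)\Big).
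\]
If $k=0$, dominated convergence gives $\log(1+1/\epsilon)\leq C_1$ for all $\epsilon>0$, which is false. So $\det k>0$ a.e. But $\det k_j=m_j^{-r}$, and therefore $m_j$ converges to a finite limit $m$.

Put $h=mk$. Then $\det h=1$, the sections $h_j^{\pm1}$ are uniformly bounded and converge a.e.\ to $h^{\pm1}$, and $Dh_j\rightharpoonup Dh$ in $L^2$. By \eqref{change}, $\psi_{H_j}\rightharpoonup\psi_H$ in $L^2_{\loc}$.

Let $\zeta\in C_c^\infty(\End(E))$. Since $\tr\psi_H=0$, we may assume that $\zeta$ is trace-free. For large $j$ its support lies in $M_j$ and $m_j<j$. So \eqref{variation} applies to $\pm\zeta$, and also to $\pm\sqrt{-1}\zeta$ if $E$ is complex. Thus $\int\tr(\psi_{H_j}\cdot D\zeta)=0$, and \eqref{weakeq} follows in the limit.
\end{proof}

To show that $H$ is smooth we use two local results on linear equations.
\begin{enumerate}
\item[(R1)] \emph{The weak Harnack inequality} \cite[Theorem 8.18]{GT2001}. In a relatively compact coordinate chart, if $w\in W^{1,2}$ satisfies $w\geq0$ and $\Delta w\leq0$ on a ball $B_{4\rho}$, then $\fint_{B_{2\rho}}w\leq c\inf_{B_\rho}w$, with $c$ independent of $w$ and $\rho$.
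\item[(R2)] \emph{Schauder theory for systems} \cite[Chapter III]{Gi1983}. Let $U\in W^{1,2}_{\loc}$ be a vector-valued weak solution of $\pa_a(A^{ab}\pa_bU)=0$, where $\re\langle A^{ab}\xi_b,\xi_a\rangle\geq c|\xi|^2$ with $c>0$, and let $0<\sigma<1$. If the matrices $A^{ab}$ are continuous, then $U\in C^{0,\sigma}_{\loc}$. If they are in $C^{l,\sigma}_{\loc}$ with $l\geq0$, then $U\in C^{l+1,\sigma}_{\loc}$.
\end{enumerate}

\begin{proposition}\label{regularity}
If $D$ is flat, a weak metric satisfying \eqref{weakeq} is smooth and harmonic.
\end{proposition}
\begin{proof}
Work in a small chart with a parallel frame, and regard $H$ as a positive definite matrix function. In this proof $\ast$ denotes the conjugate transpose. By \eqref{psi}, $\psi_H=-\frac12H^{-1}dH$, so \eqref{weakeq} says that
\begin{equation}\label{local}
\dv(H^{-1}\nabla H)=0.
\end{equation}
Taking adjoints shows that $H^{-1}$ solves the same equation. By density, \eqref{local} may be tested against compactly supported $W^{1,2}$ functions, so the product rule gives
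\[
\Delta H=\dv(HH^{-1}\nabla H)=\nabla H\cdot H^{-1}\nabla H\geq0.
\]
Hence $w=X^\ast HX$ is bounded and subharmonic for each constant vector $X$.

Fix $x$, and put $s(\rho)=\sup_{B_\rho(x)}w$ and $\bar w(x)=\lim_{\rho\to0}s(\rho)$. The function $\bar w$ is upper semicontinuous. By (R1),
\[
\fint_{B_{2\rho}(x)}\big(s(4\rho)-w\big)\leq c\big(s(4\rho)-s(\rho)\big)\longrightarrow0,
\]
so every $x$ is a Lebesgue point of $w$, with value $\bar w(x)$. By polarization, we can modify $H$ on a null set so that every point is a Lebesgue point of $H$ and each $X^\ast HX$ is upper semicontinuous. Inversion is Lipschitz on the range of $H$, so $H(x)^{-1}$ is the Lebesgue value of $H^{-1}$ at every $x$. The same argument thus shows that each $X^\ast H^{-1}X$ is upper semicontinuous.

Now suppose $x_i\to x$ and $H(x_i)\to L$. Then $L\leq H(x)$ and $L^{-1}\leq H(x)^{-1}$. Since inversion reverses the order, $L=H(x)$. Therefore $H$ is continuous.

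By \eqref{local}, each column of $H$ solves the linear system with coefficients $A^{ab}=\sqrt{\det g}\,g^{ab}H^{-1}$. Repeated use of (R2) shows that $H$ is smooth. Then \eqref{parts} and \eqref{weakeq} give $\Phi_H=0$.
\end{proof}

Both the converse and uniqueness will follow from the next statement, in which $D$ need not be flat.

\begin{proposition}\label{criterion}
Let $H$ be a Poisson metric with $\det h=1$ and $|h|\in L^\infty$. Then $D$ is $K$-analytically stable if and only if $0$ and $1$ are the only $D$-parallel $H$-orthogonal projections.
\end{proposition}
\begin{proof}
By \eqref{normal}, $\Phi_H=0$. Let $S$ be a $D$-invariant sub-bundle and $\pi_H$ the $H$-orthogonal projection onto it. We claim that
\begin{equation}\label{degrees}
\deg(S,K)=\deg(S,H)=-\tfrac12\int|D\pi_H|_H^2.
\end{equation}
The second equality is \eqref{CW} for $H$. The first is clear if both degrees are $-\infty$. Otherwise one of $\tr\Phi_{H_S}$ and $\tr\Phi_{K_S}$ is integrable, and the other has integrable negative part by \eqref{CW}. By \eqref{trace} applied to $S$, their difference is $\frac12\Delta\log\det(K_S^{-1}H_S)$. The function $\log\det(K_S^{-1}H_S)$ is bounded because $h$ and $h^{-1}$ are. Lemma \ref{stokes} now proves \eqref{degrees}.

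Thus $\deg(S,K)\leq0$, with equality exactly when $D\pi_H=0$. Since the image of a parallel projection is invariant, the proposition follows.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{main}}}]
Propositions \ref{weak} and \ref{regularity} produce the metric in (1), and Proposition \ref{unique} below shows that there is no other. An irreducible connection has no parallel projections except $0$ and $1$, so (2) follows from Proposition \ref{criterion}.
\end{proof}

\begin{rem}
Flatness is used only in Proposition \ref{regularity}, and existence uses only part (a) of Assumption \ref{assump}. Because of the reduction to \eqref{normal}, it is enough that $\tr\Phi_K$ be integrable and that the trace-free part of $\Phi_K$ be bounded by $C\phi$.
\end{rem}

\section{Uniqueness of Poisson metrics}
\begin{proposition}\label{unique}
If $D$ is $K$-analytically stable, there is at most one Poisson metric with $\det h=1$ and $|h|\in L^\infty$.
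\end{proposition}
\begin{proof}
Let $H$ and $H'$ be two such metrics. Both are harmonic by \eqref{normal}, and $a=H^{-1}H'$ is bounded with $\det a=1$. By \eqref{change}, $\psi_{H'}-\psi_H=-\frac12a^{-1}\delta_Ha$. Apply \eqref{parts} with $\zeta=a$ to both metrics and subtract. This gives
\[
\Delta\tr a=\tr(a^{-1}\delta_Ha\cdot Da)=|(Da)a^{-1/2}|_H^2.
\]
Assumption \ref{assump}(b) forces $Da=0$. Hence the eigenvalues of $a$ are constant, and its spectral projections, being polynomials in $a$, are parallel and $H$-orthogonal. By Proposition \ref{criterion}, $a$ is a positive scalar. Since $\det a=1$, we conclude that $H'=H$.
\end{proof}

\end{document}
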